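\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\l{\lambda}\def\L{\Lambda}\def\ve{\varepsilon}\def\sh{^{\sharp}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cV{\mathcal V}\def\gC{\mathfrak C}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}

\title{Periodic Jacobi operator with finitely supported perturbations:
recovery from eigenvalues and resonances alone.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
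\maketitle

\begin{abstract}
\noindent We study finitely supported perturbations of a periodic Jacobi operator on $\Z$. If at least two gaps are open, a generic perturbation of five or more consecutive coefficients is determined by its eigenvalues and resonances alone, up to the symmetries of the background. Neither number can be lowered. All iso-resonance sets are finite if and only if the background has no reflection symmetry. We also find which configurations of eigenvalues and resonances occur for a given essential spectrum.
\end{abstract}

\section{Introduction.}

Let $H^0$ be the Jacobi operator on $\ell^2(\Z)$ given by
$$
(H^0f)_n=a^0_{n-1}f_{n-1}+b^0_nf_n+a^0_nf_{n+1},\qquad a_n^0>0,\quad b_n^0\in\R,
$$
whose coefficients have smallest period $q\ge1$. The perturbed operator $H=H^0+V$ has coefficients $a_n>0$, $b_n\in\R$ which differ from $a_n^0,b_n^0$ for finitely many $n$. Let $\cV$ be the set of all such $V$. We arrange the coefficients in one sequence
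$$
x_{2n}=b_n,\qquad x_{2n+1}=a_n^2,
$$
and write $x^0$ for the sequence of $H^0$. For an interval $I=[m_1,m_2]\subset\Z$ with $|I|=k$ elements put
$$
\cV_I=\{V\in\cV:\ x_m=x_m^0\ \text{for}\ m\notin I,\quad x_m\ne x^0_m\ \text{for}\ m=m_1,m_2\}.
$$
This is an open subset of $\R^k$.

On the half-lattice the inverse resonance problem is well understood, see \cite{IK3}, \cite{Ko}, \cite{KL}. In particular, Kozhan \cite{Ko} proved that a finite range perturbation of a finite gap operator is determined by its eigenvalues and resonances, and he characterized their configurations.

On the whole line the known results use further data. For Schr\"odinger operators see \cite{Z}, \cite{K1}. For Jacobi operators with constant background, Korotyaev \cite{K2} parametrized the perturbations by the transmission coefficient and a sequence of signs, and Bledsoe \cite{B} proved stability in terms of the zeros and poles of the reflection coefficient. Scattering on a finite gap background, including the algebraic constraints on the transmission coefficient, is treated in \cite{EMT}, \cite{T2}.

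Resonances for a periodic background on $\Z$ were studied by Iantchenko and Korotyaev \cite{IK1}, \cite{IK2}. The main theorem of \cite{IK2} parametrizes $\cV_{[0,\nu+1]}$ by two functions, the inverse transmission coefficient and a Jost function. A second theorem there recovers these functions from the eigenvalues and resonances together with the zeros of $R_-+1$, where $R_-$ is the reflection coefficient, two polynomials and two constants. We know of no stronger result in this setting. Here we find out what the eigenvalues and resonances determine when all the other data are dropped.

The spectrum of $H^0$ is $\sigma=\bigcup_{j=0}^g[E_{2j},E_{2j+1}]$, where $E_0<\dots<E_{2g+1}$. A \emph{gap} is a component of $\R\setminus\sigma$, so there are $g$ bounded gaps and two unbounded ones. Closed gaps play no role. Let $\L$ be the Riemann surface
$$
y^2=R(\l),\qquad R(\l)=\prod_{j=0}^{2g+1}(\l-E_j).
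$$
It has two sheets $\L_1,\L_2$ over $\C\setminus\sigma$ and is compactified by two points $\infty_1,\infty_2$, with $y\sim\l^{g+1}$ at $\infty_1$. The involution $(\l,y)\mapsto(\l,-y)$ is denoted by $\sharp$. A function or a divisor is \emph{real} if it is symmetric under $(\l,y)\mapsto(\bar\l,\bar y)$. The circles over the closures of the bounded gaps are the \emph{bounded ovals}. A \emph{Dirichlet divisor} consists of one point on each of them.

Let $\psi=(\psi_n)$, $\psi_0=1$, be the Bloch solution of $H^0\psi=\l\psi$ which decays at $+\infty$ on $\L_1$. Its poles on $\L$ form a Dirichlet divisor $\cD$. Let $U$ be the monic polynomial of degree $g$ whose roots are the projections of $\cD$. The Jost solutions of $Hf=\l f$ are fixed by $f_n^+=\psi_n$ for $n\gg0$ and $f^-_n=\psi_n\sh$ for $n\ll0$. With $\{f,h\}=a_n(f_nh_{n+1}-f_{n+1}h_n)$ put
$$
w=U\{f^+,f^-\},\qquad s=U\{(f^-)\sh,f^+\}.
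$$
Then $y/w$ is the transmission coefficient and $s/w$ is the left reflection coefficient. The function $w$ belongs to $\cO=\C[\l,y]$.

\begin{definition}
The states of $H$ are the zeros of $w$ on $\L$, with multiplicities. A state is a bound state, a resonance or a virtual state if it lies on $\L_1$, on $\L_2$ or at a branch point, respectively.
\end{definition}

These are the states of \cite{IK2}. A \emph{symmetry} is a translation $n\mapsto n+jq$, or a reflection $n\mapsto l-n$ which preserves $H^0$. Two perturbations are \emph{equivalent} if a symmetry maps one to the other. Equivalent perturbations have the same states. Let $\Iso(V)$ be the set of equivalence classes of all perturbations in $\cV$, of any support, which have the same states as $V$.

The main result is the following.

\begin{theorem}\label{T1}
i) Let $g\ge2$ and $|I|\ge5$. There is a nonzero polynomial $\Phi_I$ on $\R^I$ such that $\Iso(V)$ has exactly one element whenever $V\in\cV_I$ and $\Phi_I(x)\ne0$.

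ii) Both bounds are sharp. If $g=0$, then every $\Iso(V)$ is infinite. If $g=1$, then for each $k\ge4$ there is an interval $I$ with $|I|=k$ such that $\#\Iso(V)\ge2$ on a non-empty open subset of $\cV_I$. For any $g$, the same happens with $|I|=4$ for some periodic background with spectrum $\sigma$.
\end{theorem}

The number $2$ arises as follows. The states fix $w$ up to one constant. The zeros of $s$ lie over the roots of $ww\sh+R$, and they obey $g$ relations by Abel's theorem. We do not compute $\Phi_I$, but the next theorem applies to every $V$.

\begin{theorem}\label{T2}
If $H^0$ has no reflection symmetry, then only $V=0$ has the states of $H^0$, and every $V\in\cV$ with $N$ states satisfies
$$
\#\Iso(V)\le q\,2^{\max\{N,\,2g+2\}-g+3}.
$$
If $H^0$ has a reflection symmetry, then $\Iso(0)$ is uncountable.
\end{theorem}

For no background are all perturbations determined by their states. Indeed, if we add $v$ to $b_0^0$ and $v'$ to $b_q^0$, then
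$$
w=y-(v+v')U+vv'U^2(1-\psi_q^2)/y.
$$
This is symmetric in $v,v'$. In the absence of reflection symmetry, exchanging distinct nonzero $v,v'$ gives an inequivalent perturbation.

We turn to the characterization. Let $\cM$ be the space of meromorphic functions on the compact surface whose divisor on $\L$ is $\ge\cD\sh-\cD$.

\begin{definition}\label{D2}
The class $\gC$ consists of the pairs of real functions $(w,s)\in\cO\times\cM$ with the following properties.

\noindent 1) $ss\sh=ww\sh+R$, and $w/y$ has a finite positive limit at $\infty_1$.

\noindent 2) The zeros of $w$ on $\L_1$ are real and simple, and the function $\delta=Us/(yw)$ is negative immediately to the left of each of them.

\noindent 3) If $E$ is the left (right) end of a gap and $w(E)\ne0$, then $\delta$ is negative (positive) near $E$ in this gap of $\L_1$.
\end{definition}

\begin{theorem}\label{T3}
The mapping $V\mapsto(w,s)$ is a bijection of $\cV$ onto $\gC$. The coefficients of $H$ are recovered from the continued fraction of the function $M$ in \eqref{M}.
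\end{theorem}

If $m_1\ge0$, then $yf_0^+=w+s$. Thus Theorem \ref{T3} is a version of the main theorem of \cite{IK2} for all supports at once. We prove it in full, since the identity in 1) has to be imposed and is not listed in the definition of the class in the arXiv version of \cite{IK2}. If the background may vary among the periodic operators with spectrum $\sigma$, then $s$ can be eliminated. This gives a whole-line counterpart of Kozhan's characterization.

\begin{theorem}\label{T4}
A finite divisor $Z\ge0$ on $\L$ is the divisor of states of a finitely supported perturbation of some periodic Jacobi operator with spectrum $\sigma$ if and only if the following conditions hold.

\noindent a) $Z$ is the divisor of zeros of a real function $W\in\cO$ with $W/y\to1$ at $\infty_1$.

\noindent b) No point of $Z$ lies over the interior of $\sigma$. The points of $Z$ on $\L_1$ and at the branch points are real and simple.

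\noindent c) The polynomial $WW\sh$ takes a negative value between any two bound states in the same gap, and in every bounded gap without bound states.
\end{theorem}

By Abel's theorem, a) means that $Z$ is real and satisfies $g$ equations. The roots of $WW\sh$ are the projections of $Z$, so c) is a condition on their order along $\R$. A bound state and a resonance may have the same projection, contrary to \cite[Theorem 1.1 iii)]{IK2}. For example, if $a^0\equiv1$, $b^0\equiv0$, $b_0=b_1=2$ and $a_0^2=3$, then $W=\l-4$.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{S2} collects properties of the Bloch and Jost solutions. Theorems \ref{T3}, \ref{T4} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T1} in Section \ref{S4}.

\section{Preliminaries.}\label{S2}

\subsection{Bloch functions on the Riemann surface $\L$.}

The Weyl function of a Jacobi operator on a half-lattice is $\int(\l-t)^{-1}d\varrho(t)$, where $\varrho$ is the spectral measure of the end site. We use two classical facts, see \cite{vM}, \cite[Chapters 7--9]{T1}, \cite[Chapter 5]{S}.

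\smallskip\noindent
(P1) The function $\psi_n$ is real and has the divisor $\cD_n-\cD+n(\infty_1-\infty_2)$, where $\cD_n$ is a Dirichlet divisor. The Weyl functions of $H^0$ on $[n+1,\infty)$ and $(-\infty,n]$ are $\psi_{n+1}/(a_n^0\psi_n)$ and $\psi_n\sh/(a_n^0\psi_{n+1}\sh)$.

\smallskip\noindent
(P2) The mapping $H^0\mapsto\cD$ is a bijection between the periodic Jacobi operators with spectrum $\sigma$ and the Dirichlet divisors.

\smallskip
Let $\cL$ be the space of meromorphic functions on the compact surface whose divisor $(f)$ on $\L$ is $\ge-\cD$. By the \emph{zeros} of an element $f$ of $\cL$, $\cL\sh$ or $\cM$ we mean the divisor on $\L$ given by
$$
(f)+\cD,\qquad (f)+\cD\sh,\qquad (f)+\cD-\cD\sh,
$$
respectively. Values at the points of $\cD$ and $\cD\sh$ are understood accordingly, in a local trivialization. Zeros add under the products $U\cL\cL\sh\subset\cO$ and $\cM\cL\sh\subset\cL$. For $0\neq s\in\cM$ the roots of the polynomial $ss\sh$ are the projections of the zeros of $s$. Put
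$$
\cL_{i,j}=\operatorname{span}\{\psi_i,\dots,\psi_j\},\qquad
\br fh=U(fh\sh-f\sh h)/y,
$$
with $\cL_{i,j}=0$ if $i>j$.

\begin{lemma}\label{L21}
i) For $f,h\in\cL$ the bracket $\br fh$ is a polynomial which vanishes at the projections of the common zeros of $f,h$. If it is a nonzero constant, then $f,h$ is a basis of $\cL$ over $\C[\l]$. If it is zero, then $f,h$ are polynomial multiples of one element of $\cL$. Moreover, $a_n^0\br{\psi_n}{\psi_{n+1}}=1$.

ii) The $\psi_n$ form a basis of $\cL$ over $\C$. If $f=c_i\psi_i+\dots+c_j\psi_j$ with $c_ic_j\ne0$, then $f$ has order $\l^{-i}$ at $\infty_1$, order $\l^j$ at $\infty_2$, and $g+j-i$ zeros.

iii) An element of $\cO$ without zeros has the form $c\psi_q^j$. An element of $\cM$ without zeros exists if and only if $H^0$ has a reflection symmetry. It then has the form $c\psi_l$, where $n\mapsto l-n$ is a symmetry and $\psi_l\psi_n\sh=\psi_{l-n}$.
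\end{lemma}

\noindent{\bf Proof.} i) The function $U(fh\sh-f\sh h)\in\cO$ is odd under $\sharp$, so it is $y$ times a polynomial. It vanishes at a common zero, and to order at least two if this is a branch point. The Wronskian $a_n^0\br{\psi_n}{\psi_{n+1}}$ is independent of $n$, and for $n=0$ it tends to $1$ at $\infty_1$. The rest follows from the identity $\br fh u=\br uh f-\br uf h$.

ii) The span of the $\psi_n$ is invariant under multiplication by $\l$, so it equals $\cL$ by i). Now apply (P1).

iii) In both cases the function lies in $\cL$ and has $g$ zeros as an element of $\cL$. Hence it equals $c\psi_l$, with $\cD_l=\cD$ or $\cD_l=\cD\sh$ respectively. The translate of $H^0$ by $l$ has the Bloch solution $\psi_{n+l}/\psi_l$ and the divisor $\cD_l$. Its reflection has the Bloch solution $\psi\sh_{l-n}/\psi_l\sh$ and the divisor $\cD_l\sh$. Now apply (P2). \qed

\subsection{Jost solutions.}

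The recurrence relation shows that $f_n^+\in\cL$ and $f^-_n\in\cL\sh$. Hence $w\in\cO$, $s\in\cM$, and both are real. For $n\ll0$ we have $f_n^+=f_n$, where
\begin{equation}\label{f}
f_n=\frac{w\psi_n+s\psi_n\sh}{y},\qquad
a_n^0\br{f_n}{f_{n+1}}=\frac{ss\sh-ww\sh}{R}.
\end{equation}
The second formula follows from the first for any pair $(w,s)$. On $\L_1$ the kernel of $(\l-H)^{-1}$ is $G_{nm}=Uf_n^-f_m^+/w$, $n\le m$. Thus for $n\ll0$
\begin{equation}\label{G}
G_{nn}=G^0_{nn}+\delta\,(\psi_n\sh)^2,\qquad G_{nn}^0=U\psi_n\psi_n\sh/y .
\end{equation}
Translation by $q$ replaces $f_n^\pm$ by $\psi_q^{\pm1}f^\pm_{n-q}$. A reflection symmetry replaces $f_n^\pm$ by $\psi_l^{\pm1}f^\mp_{l-n}$. So these symmetries preserve $w$, and they act on $s$ by
\begin{equation}\label{sym}
s\mapsto\psi_q^2\,s\qquad\text{and}\qquad s\mapsto\psi_l^2\,s\sh .
\end{equation}

\section{Inverse resonance problem.}\label{S3}

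\subsection{Properties of the scattering data.}

\begin{lemma}\label{L31}
Let a real pair $(w,s)\in\cO\times\cM$ satisfy 1) of Definition \ref{D2}. Then $w$ has no zeros over the interior of $\sigma$ and at most simple zeros at the branch points. The functions $f_n$ in \eqref{f} all belong to $\cL$ if and only if 3) holds.
\end{lemma}

\noindent{\bf Proof.} Over $\sigma$ we have $|w|^2=|s|^2+|R|$, which gives the first claim. Next, $f_n\in\cL$ means that $w\psi_n+s\psi_n\sh\in\cL$ vanishes at every branch point $E$. If $w(E)=0$, then $E$ is a zero of $s$ and this is automatic.

Let $w(E)\neq0$. By Lemma \ref{L21} i) there is an $n$ with $E\notin\cD_n$. The functions $r=s\psi_n\sh/(w\psi_n)$ and $\psi_m/\psi_n$ are regular at $E$, and $r(E)=\pm1$ by 1). Since
$$
w\psi_m+s\psi_m\sh=w\psi_n\big(\psi_m/\psi_n+r\,(\psi_m/\psi_n)\sh\big),
$$
all these functions vanish at $E$ if and only if $r(E)=-1$. The function $G^0_{nn}$ decreases in the gap and is unbounded at $E$. So it is positive near a left end and negative near a right end. As $\delta\,(\psi_n\sh)^2=rG_{nn}^0$, the equality $r(E)=-1$ is equivalent to 3). \qed

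\begin{lemma}\label{L32}
If $V\in\cV$, then $(w,s)\in\gC$ and $w/y\to\prod_n(a_n^0/a_n)$ at $\infty_1$.
\end{lemma}

\noindent{\bf Proof.} The Wronskian $a_n\br{f_n^+}{f_{n+1}^+}$ equals $1$, so \eqref{f} gives the identity in 1). The recurrence gives $f_n^+/\psi_n\to\prod_{m\ge n}(a_m^0/a_m)$ at $\infty_1$, and hence the limit of $w/y$. Lemma \ref{L31} gives 3).

Let $\rho\in\L_1$ be a zero of $w$. By 1) it is not a zero of $s$. Take $n\ll0$ such that it is not a zero of $\psi_n\sh$. By \eqref{G}, $G_{nn}$ has a pole at $\rho$ whose order is the multiplicity of $\rho$. The poles of $G_{nn}$ are real and simple, with positive residues. This proves 2). \qed

\subsection{Proof of Theorem \ref{T3}.}

{\bf Uniqueness.} For $n\ll0$ the function
\begin{equation}\label{M}
M=\frac{f_{n+1}}{a_n^0f_n}=\frac{w\psi_{n+1}+s\psi_{n+1}\sh}{a_n^0(w\psi_n+s\psi_n\sh)}
\end{equation}
is the Weyl function of $H$ on $[n+1,\infty)$. Its continued fraction gives $a_m,b_m$ for all $m>n$.

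\smallskip\noindent
{\bf Surjection.} Let $(w,s)\in\gC$ and define $f_n$ by \eqref{f}. Then $f_n\in\cL$ by Lemma \ref{L31}, and $a_n^0\br{f_n}{f_{n+1}}=1$. Fix $n$ so negative that $s\psi_m\sh/(w\psi_m)\to0$ at $\infty_1$ for $m=n,n+1$. Then $M\sim1/\l$ there. With $M_-=\psi_n\sh/(a_n^0\psi_{n+1}\sh)$ put
$$
\mathbf G=\frac Uw\begin{pmatrix}\psi_n\sh f_n&\psi_n\sh f_{n+1}\\ \psi_n\sh f_{n+1}&\psi_{n+1}\sh f_{n+1}\end{pmatrix}
=\begin{pmatrix}1/M_-&-a_n^0\\-a_n^0&1/M\end{pmatrix}^{-1}.
$$
On the upper rim of $\sigma$ we have $2i\Im M=-y/((a_n^0)^2U|f_n|^2)$. The same formula with $\psi_n$ in place of $f_n$ holds for the unperturbed Weyl function. Hence $\Im M\le0$, and so $\Im\mathbf G\le0$, on this rim.

The poles of $\mathbf G$ on $\L_1$ are those of the matrix $(\delta\,\psi_i\sh\psi_j\sh)_{i,j=n,n+1}$. By 2) they are real and simple, with non-negative residues. Also $\mathbf G=O(|\l-E|^{-1/2})$ at each branch point and $\mathbf G=O(1/\l)$ at $\infty_1$. Cauchy's formula therefore represents $\mathbf G$ as the Cauchy transform of a non-negative matrix measure. It follows that $\Im(1/M)\ge0$ in the upper half-plane. So $M$ is the Cauchy transform of a probability measure, whose support is compact and contains $\sigma$.

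Let $a_m,b_m$, $m>n$, be the Jacobi coefficients of this measure. Keep the unperturbed coefficients for $m\le n$, and redefine $f_m$ for $m\ge n+2$ by $Hf=\l f$. To see that $V$ is finitely supported we use a descent under coefficient stripping, in the spirit of \cite{Ko}. For $m\ge n$ we have $f_m\in\cL$, and $f_{m+1}/(a_mf_m)$ is the Weyl function on $[m+1,\infty)$. Hence
$$
f_m\in c_m\psi_m+\cL_{m+1,m+e_m},\qquad c_m>0,\qquad c_{m+1}a_m^0=c_ma_m,
$$
where we take $e_m\ge0$ minimal. The three terms of the Wronskian identity
$$
f_mf_{m+1}\sh-f_m\sh f_{m+1}=y/(a_mU)
$$
have the exact orders $\l^{e_{m+1}+1}$, $\l^{e_m-1}$ and $\l$ at $\infty_1$. Thus $e_{m+1}\le\max\{e_m-2,0\}$, and $f_m=c_m\psi_m$ for large $m$. The same identity now gives $a_mc_mc_{m+1}=a_m^0$, so $c_{m+1}=1$. Therefore $a_m=a_m^0$ and $b_m=b_m^0$ for large $m$, and $f=f^+$. By \eqref{f} the data of $H$ are $(w,s)$. \qed

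\subsection{Proof of Theorem \ref{T4}.}

The background is supplied by the following lemma.

\begin{lemma}\label{L33}
Let $D\ge0$ be a real divisor on $\L$ of even degree on each bounded oval. There are a Dirichlet divisor $\cD'$ and a real meromorphic function $\Theta$ whose divisor on $\L$ is $D+2\cD'$. In each of the $g+2$ gaps of $\L_1$, the sign of $\Theta$ near one given point outside $D$ can be prescribed.
\end{lemma}

\noindent{\bf Proof.} Add $\infty_1$ to $D$ if necessary, so that its degree on the oval through infinity is also even. Move each conjugate pair to a real point, and merge the points on each oval in pairs. This deforms $D$ through real divisors into $2C_0$ with $C_0$ real. So the class of $D-2C_0$ lies in the identity component of the real points of the Jacobian. This component is a torus, hence divisible. Since $\L$ has real points, every real class contains a real divisor \cite[\S2]{GH}. Thus some real function $\Theta$ has the divisor $D+2C$ on $\L$, with $C$ real.

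Multiplication by $\l-E$, where $E$ is an end of a band, preserves this form of the divisor and changes the sign exactly on the gaps to the left of the band. Such factors and the factor $-1$ give the prescribed signs. The factor $(\l-E_{2j})(\l-E_{2j+1})$ is positive on all gaps and changes the parity of $C$ on the ovals adjacent to the $j$-th band. Using these factors from left to right, we make the degree of $C$ odd on every bounded oval.

Add a multiple of $\infty_1$ to $C$ so that $\deg C=g$. By the Riemann--Roch theorem, $\cD'=C+(h)\ge0$ for some real $h\neq0$. The degree of $(h)$ on each oval is even. So $\cD'$ meets every bounded oval and is a Dirichlet divisor. Replace $\Theta$ by $\Theta h^2$. \qed

\smallskip\noindent
{\bf Necessity.} Conditions a) and b) follow from Lemmas \ref{L31} and \ref{L32}. Call an open interval \emph{critical} if it lies between consecutive bound states in one gap, or if it is a bounded gap with no bound states and no virtual states at its ends. By 2) and 3), $\delta$ changes sign on each critical interval. The divisor of $Us$ on $\L$ is $D+2\cD\sh$, where $D$ is the divisor of zeros of $s$. So $D$ meets the interval, and at that point $ww\sh=-R<0$. If an end of a gap is a virtual state, then $ww\sh$ has a simple root there. It is positive in the band and hence negative nearby in the gap. This proves c).

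\smallskip\noindent
{\bf Sufficiency.} Put $w=\sqrt t\,W$ and $\cG=tWW\sh+R$. By b), $R/(WW\sh)$ is bounded on $\sigma$. So for all large $t$ the polynomial $\cG$ is positive on $\sigma$, except for simple roots at the virtual states. It is positive at the ends of each critical interval. By c) it has a root inside each of them when $t$ is large.

Lift the roots of $\cG$, with multiplicities, to a real divisor $D$. Put one real root from each critical interval, counted once, on $\L_1$, and all the other roots in the gaps on $\L_2$. The degree of $D$ on a bounded oval is even, since $\cG>0$ inside the adjacent bands. Apply Lemma \ref{L33}, and let $H^0$ be the operator with $\cD\sh=\cD'$. Then $\Theta\Theta\sh=cU^2\cG$, where $c>0$ because $\Theta\Theta\sh=|\Theta|^2$ over $\sigma$. We may take $c=1$. Then $s=\Theta/U$ belongs to $\cM$ and satisfies 1).

In a gap of $\L_1$ the function $\delta=\Theta/(yw)$ changes sign at each bound state, once in each critical interval, and nowhere else. Hence the sign conditions in 2) and 3) which concern this gap all hold as soon as one of them does. Lemma \ref{L33} lets us arrange this in every gap. Theorem \ref{T3} now gives the perturbation. \qed

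\subsection{Proof of Theorem \ref{T2}.}

Suppose that $H^0$ has no reflection symmetry. Then
\begin{equation}\label{noR}
ss\sh\ne cR\qquad\text{for all}\quad s\in\cM,\ c\in\C\setminus\{0\}.
\end{equation}
Otherwise the zeros of $s$ would be the branch points, and $s/y\in\cM$ would have no zeros, contrary to Lemma \ref{L21} iii).

A perturbation with the same states as $V$ has $w=\sqrt t\,W$, where $t>0$ and $W$ is fixed. For the states of $H^0$ we have $W=y$ and $ss\sh=(1-t)R$. So $t=1$, $s=0$, and the perturbation is zero.

In general put $N'=\max\{N,2g+2\}$. By \eqref{sym}, after a translation $s$ lies in one of the spaces
$$
\cM_i=\{s\in\cM:\ s=O(\l^i)\ \text{at}\ \infty_1,\ \ s=O(\l^{N'-i})\ \text{at}\ \infty_2\},\qquad 0\le i<2q .
$$
Each has dimension $N'-g+1$. Consider the complex algebraic set
$$
X_i=\{(t,s)\in\C\times\cM_i:\ ss\sh=tWW\sh+R\}.
$$
The homogeneous mapping $s\mapsto ss\sh$ vanishes only at $0$, so the projection $X_i\to\C$ is proper. Hence its fibres are finite, and its image is finite or all of $\C$. By \eqref{noR} the image omits $0$. So $X_i$ is finite. It is defined by quadratic equations, and B\'ezout's inequality \cite[\S12.3]{F} gives $\#X_i\le2^{N'-g+2}$. The bound follows from Theorem \ref{T3}.

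If $n\mapsto l-n$ is a symmetry, then $(\sqrt t\,y,\sqrt{t-1}\,y\psi_l)\in\gC$ for all $t\ge1$. The corresponding perturbations have the states of $H^0$. They are inequivalent, because their functions $w$ differ. \qed

\section{Recovery from the states.}\label{S4}

We extend the problem to complex coefficients. We then prove uniqueness near one point, at which the lattice is cut in two. This will be enough because the problem is algebraic.

\subsection{Complex perturbations.}

Let $I=[m_1,m_2]$ and $k=|I|\ge3$. Extend $x\in\C^I$ by $x^0$, and let $F=(F_m)$ be the solution of
\begin{equation}\label{F}
a_{m-1}^0F_{m-1}+x_{2m}F_m+\frac{x_{2m+1}}{a_m^0}F_{m+1}=\l F_m,\qquad F_m=\psi_m\quad\text{for}\ m\gg0 .
\end{equation}
Define $W=W(x)$ and $S=S(x)$ by $yF_m=W\psi_m+S\psi_m\sh$ for $m\ll0$, and put $\tau=\prod_m(x_{2m+1}/x^0_{2m+1})$. All of these depend polynomially on $x$. For $V\in\cV$ we have $F_m=f_m^+\prod_{j\ge m}(a_j/a_j^0)$, so $(W,S)=\sqrt\tau\,(w,s)$. Hence for all complex $x$
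$$
SS\sh=WW\sh+\tau R,\qquad W/y\to1\ \text{at}\ \infty_1,
$$
and the symmetries preserve $W$ and act on $S$ by \eqref{sym}. Two perturbations have the same states if and only if they have the same $W$.

Put $n=\lfloor m_1/2\rfloor$ and $\mu=m_2-n-1$. Let $\ve=1$ if $m_1$ is even and $\ve=0$ if $m_1$ is odd. Define
$$
\cA=\cL_{n,\mu},\qquad
\cB=\begin{cases}\cL_{n,\mu}&\text{if}\ \ve=1,\\ \cL_{n+1,\mu-1}&\text{if}\ \ve=0,\end{cases}
$$
so that $\dim\cA=k-\ve$ and $\dim\cB=k-2+\ve$. With $v=x_{2n}-b_n^0$, which is zero if $\ve=0$, put
$$
T(x)=(A,B)=\Big(F_n,\ vF_n+\frac{x_{2n+1}}{a_n^0}F_{n+1}\Big).
$$
The unperturbed solution which agrees with $F$ for $m\le n$ equals $B/a_n^0$ at $n+1$. Therefore
\begin{equation}\label{WS}
W=U(a_n^0\psi_{n+1}\sh A-\psi_n\sh B),\qquad
S=-U(a_n^0\psi_{n+1}A-\psi_nB),\qquad \br AB=\tau .
\end{equation}
We use \eqref{WS} to define $W$ and $S$ for any pair $T=(A,B)$. The linear mapping $T\mapsto(W,S)$ is injective.

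\begin{lemma}\label{L41}
i) Let $m\ge n$. Then $F_m$ lies in $\psi_m+\cL_{m+1,m_2-m-1}$, and its values cover a Zariski open subset of this affine space. The mapping $T$ takes values in $\cA\times\cB$ and is injective on $\{\tau\ne0\}$.

ii) We have $S=O(\l^{g-m_1})$ at $\infty_1$. At $\infty_2$ we have $S=O(\l^{g+m_2})$ and $W=O(\l^{g+k-2})$. If $k\ge4$, then at $\infty_2$
\begin{equation}\label{top}
\l^{2-g-k}\,W\to C_I(x_{m_1}-x^0_{m_1})(x_{m_2}-x^0_{m_2}),\qquad C_I\neq0 .
\end{equation}
So $V\in\cV_I$ has $N=2g+k-1$ states if $k\ge4$. Shorter perturbations have at most $2g+2$ states.
\end{lemma}

\noindent{\bf Proof.} i) Downward induction in \eqref{F} gives the inclusion. It also shows that $F_m$ depends only on $x_{2m+2},\dots,x_{m_2}$, and that for $2m+2\le m_2$ the coefficient of $\psi_{m_2-m-1}$ is a nonzero constant times $x_{m_2}-x_{m_2}^0$.

Let $x_{2j+1}\neq0$ for $j>m$. Then $\br{F_m}{F_{m+1}}$ is a nonzero constant. An element of $\cL$ which has constant bracket with $F_m$ equals $cF_{m+1}+pF_m$ with a polynomial $p$. Its expansion begins with $\psi_{m+1}$ only if $p=0$ and $c=1$. So $F_m$ determines $F_{m+1},F_{m+2},\dots$, and hence $x_{2m+2},\dots,x_{m_2}$. The number of these variables is the dimension of the affine space. This gives the remaining claims of i).

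ii) The bounds follow from \eqref{WS}. Let $k\ge4$. If $\ve=1$, the leading term of $W$ at $\infty_2$ is that of $-vU\psi_n\sh F_n$. If $\ve=0$, then $\psi_{n+1}\sh/\psi_n\sh\sim a_n^0/\l$ there, and $a_n^0F_n$ and $\l F_{n+1}$ have the same coefficient of $\psi_\mu$. So the leading term is that of $(a_n^0-x_{2n+1}/a_n^0)U\psi_n\sh F_{n+1}$. This gives \eqref{top}. \qed

\subsection{Perturbations which cut the lattice.}

Let $g\ge2$ and $k\ge5$. If $x_{2n+1}=0$, then $B=vA$, and $W,S$ become
$$
W_A=U\phi\sh A,\qquad S_A=-U\phi A,\qquad\text{where}\quad \phi=a_n^0\psi_{n+1}-v\psi_n .
$$
Let $Z_0$ be the divisor of zeros of $\phi\sh$. If $\ve=0$, then $v=0$ and $Z_0=\cD_{n+1}\sh$. If $\ve=1$, then $Z_0$ is a fibre of $\psi\sh_{n+1}/\psi_n\sh$. In this case we fix $v\ne0$ so that its points are distinct and avoid the finite set $\bigcup_m(\cD_m\cup\cD_m\sh)$. In both cases $Z_0$ consists of $g+\ve$ points. Their projections are distinct, because $\br{\psi_n}{\phi}=1$.

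Let $I'$ be any interval with $|I'|=k$. We mark the objects attached to it by a prime. ``Almost all $A\in\cA$'' means all $A$ outside a cone of measure zero. We always assume that both extreme coefficients of $A$ are nonzero. Then $W_A$ has $N=2g+k-1$ zeros, and $S_A$ has the exact orders $\l^{g-m_1}$ and $\l^{g+m_2}$ at $\infty_1$ and $\infty_2$.

The next three lemmas describe how $W_A$ can be approached from $\C^{I'}$. They deal with an infinite, a finite nonzero and a zero limit of $\tau$.

\begin{lemma}\label{L42}
For almost all $A\in\cA$ there is no sequence $x^j\in\C^{I'}$ such that $W(x^j)\to W_A$ and $\tau_j=\tau(x^j)\to\infty$.
\end{lemma}

\noindent{\bf Proof.} Take such a sequence. The polynomials $\cF_j=W(x^j)W(x^j)\sh$ tend to $\cF=W_AW_A\sh$, which has degree $N=2g+2+\kappa$, where $\kappa=k-3$. For large $j$ the polynomial $\cF_j+\tau_jR$ has $N$ simple roots, and one zero of $S(x^j)$ lies over each. Choose $\zeta_j$ with $\zeta_j^\kappa=-1/\tau_j$. Near each branch point $E$ there is one zero, at which
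$$
y=\pm\zeta_j^{\kappa/2}(W_A(E)+o(1)).
$$
The other $\kappa$ zeros are near $\infty_1$ or $\infty_2$. At them the local coordinate $(R/\cF_j)^{1/\kappa}$ takes the values $\zeta_je^{2\pi im/\kappa}$, $m=1,\dots,\kappa$. Pass to a subsequence along which all the signs and sheets are fixed.

Since $S(x^j)$ has $N$ zeros, it attains both orders in Lemma \ref{L41} ii). So the divisors of zeros for different $j$ are linearly equivalent. Let $\omega=p(\l)d\l/y$, $\deg p\le g-1$. Sum the integrals of $\omega$ along short paths from the limit points to the zeros. By Abel's theorem the vector of these sums is independent of $j$ modulo periods. It tends to zero, so it vanishes for large $j$. Expanding the integrals we get
$$
\sum_{1\le r\le\kappa/2}c_r(\alpha_r+o(1))\zeta_j^r+(L_p(A)+o(1))\zeta_j^{\kappa/2}=0,
$$
where
$$
c_r=\sum_{m=1}^\kappa\pm e^{2\pi imr/\kappa},\qquad
\alpha_r=\frac1r\Res_{\infty_1}\Big(\frac{\cF}R\Big)^{r/\kappa}\omega,\qquad
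L_p(A)=2\sum_E\pm\frac{p(E)W_A(E)}{R'(E)} .
$$
The signs do not depend on $p$, and there are finitely many choices of them. We show that each choice imposes a nontrivial homogeneous algebraic condition on $A$.

Suppose that $c_r\ne0$ for some $r\le\kappa/2$, and take the least such $r$. Then $c_r\alpha_r=0$ if $r<\kappa/2$, and $c_r\alpha_r=-L_p(A)$ if $r=\kappa/2$. The $\kappa$-th power of this equation is rational in $A$. Take $p=\l^{g-1}$ and $A=\psi_n+\psi_{\mu-1}+t\psi_\mu$. Then $\cF=tu_0\l^N+u_1(t)\l^{N-1}+\dots$, where $u_0u_1(0)\ne0$. Since $\binom{r/\kappa}{r-1}\ne0$, the binomial expansion gives $|\alpha_r|\asymp|t|^{1-r+r/\kappa}$ as $t\to0$. The exponent is not an integer, while $L_p$ is linear. So the equation does not hold identically.

In the remaining case $L_p(A)=0$ for all $p$. The products $pA$, $A\in\cA$, span $\cL_{n-g+1,\mu+g-1}$. The elements of this space which vanish at all branch points form $y\cL_{n+2,\mu-2}$. This subspace has codimension $2g+2$, because $\dim\cA\ge4$. So the values at the branch points are independent. Since $\phi\sh$ does not vanish at all of them, $L_p$ is not identically zero for some $p$. \qed

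\begin{lemma}\label{L43}
For almost all $A\in\cA$ there is no pair $T'=(A',B')\in\cA'\times\cB'$ such that $W(T')=W_A$ and $\br{A'}{B'}$ is a nonzero constant.
\end{lemma}

\noindent{\bf Proof.} Write $W(T')=U(\xi\sh A'-\eta\sh B')$, where $\xi=a^0_{n'}\psi_{n'+1}$ and $\eta=\psi_{n'}$. Put $d=2+\ve$. Then $\dim\cA=k+2-d$, and $Z_0$ has at least $d$ points because $g\ge2$. Consider all pairs $T'$ with nonzero constant bracket for which $W(T')$ vanishes on $Z_0$. It suffices to show that their images $W(T')$ form a set of dimension at most $k+1-d$.

Choose $d$ points of $Z_0$, if possible not all with the same value of $\xi\sh/\eta\sh$. If $\ve'=1$, then $\cA'=\cB'$, and we may change the basis $\xi,\eta$ of $\cL_{n',n'+1}$, changing $A',B'$ accordingly. In this case we make $\xi\sh$ vanish at as many of the chosen points as possible.

Let $e$ be the number of chosen points at which $\xi\sh$ vanishes. At these points $B'$ vanishes. Since $A',B'$ have no common zeros, at the other $d-e$ points
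\begin{equation}\label{int}
B'\ne0,\qquad A'/B'=\eta\sh/\xi\sh .
\end{equation}
Put $\beta=\dim\cB'=k-2+\ve'$. Let $\cB_i\subset\cB'$ be obtained by deleting $i$ of the functions $\psi_m$ at each end. We treat each set $\cB_i\setminus\cB_{i+1}$ separately. Fix $B'$ in it, and let $(A_0,B')$ be one of our pairs. The elements of $\cA'$ with constant bracket with $B'$ are
$$
A'=cA_0+pB',\qquad \deg p\le i+1-\ve' .
$$
They form a space of dimension $k+1-\beta+i$.

\smallskip
\emph{Step 1. The conditions \eqref{int} lower the dimension by $d-e$.} If $d-e\le i+2-\ve'$, this follows by interpolation with $p$. Two cases remain, both with $i=0$ and $d=3$.

The first is $\ve'=1$, $e=1$. By the choice of $\xi$, the two prescribed values in \eqref{int} differ. So there is at most one solution $(c,p)$.

The second is $\ve'=0$, $e=0$. Two of the three conditions are always independent, so it suffices to show that all three are independent for generic $B'$. By Lemma \ref{L41} i) we may take $B'=F_{n'+1}$. Then $A'$ runs over the span of $F_{n'+2}$, $F_{n'+1}$, $\l F_{n'+1}$. The determinant of their values at the three points is a polynomial on $\C^{I'}$. Set $x_{2n'+5}=0$, which is possible as $k\ge5$, and leave the other entries unperturbed. The span becomes that of $\psi_{n'+2},\l\psi_{n'+2},\l^2\psi_{n'+2}$, and the determinant is nonzero.

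\smallskip
\emph{Step 2. The conditions on $B'$.} Some combination $\chi$ of two consecutive middle functions $\psi_m$ of $\cB'$ has no zero in $Z_0$. The space $\cB_i$ contains $p\chi$ for $\deg p<\lfloor\beta/2\rfloor-i$. If $d=3$, a single middle function serves as $\chi$, and the bound is $\lceil\beta/2\rceil-i$. Note that $e=3$ forces $\ve'=1$. So the $e$ conditions have rank at least $e-i$ on $\cB_i$, unless
\begin{equation}\label{exc}
e=d,\qquad \beta=d+1,\qquad \ve'=\ve,\qquad k=5 .
\end{equation}
Outside this case, $B'$ varies in dimension at most $\beta-i-e$. The total dimension is at most
$$
(\beta-i-e)+(k+1-\beta+i)-(d-e)=k+1-d .
$$

\emph{Step 3. The case \eqref{exc}.} Now $\xi\sh$ and $B'$ vanish on all of $Z_0$. The bracket of two possible $B'$ has degree at most $\beta-2=d-1$ and at least $d$ roots, so it is zero. Each of them belongs to a basis of $\cL$ over $\C[\l]$, so they are proportional. Thus our pairs lie in a linear space of dimension $1+(k+1-\beta+i)=k+1-d+i$, where $i\le1$. This is enough if $i=0$.

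If $i=1$, then $B'$ and $\xi\sh$ have at most $g+\ve$ zeros, so their zeros are exactly $Z_0$. By Lemma \ref{L21} iii), $B'=c\psi_l\xi\sh$. The functions $\psi_l\eta\sh$ and $\psi_l\xi\sh$ lie in $\cL_{l-n'-1,l-n'}$, and this space is contained in $\cB'$ because $B'\in\cB_1$. So the pair $(\psi_l\eta\sh,\psi_l\xi\sh)$ belongs to our linear space. It is annihilated by $W$, and the image has dimension at most $k+1-d$. \qed

\begin{lemma}\label{L44}
For almost all $A\in\cA$ the following holds. If $W_A=U\chi\sh f$ with $\chi,f\in\cL$, then $Z_0$ is the divisor of zeros of $\chi\sh$ or of $f$.
\end{lemma}

\noindent{\bf Proof.} By counting zeros, the dimensions of the smallest spaces $\cL_{i,j}$ containing $\chi$ and $f$ add up to $k+1$. Assign each point of $Z_0$ to a factor which vanishes there. There are countably many choices of the spaces and the assignment. If the resulting linear conditions have total rank $r$, the products form a set of dimension at most $k-r$. So for almost all $A$ only $r\le\ve$ can occur.

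Let $\ve=0$. Then each point is a common zero of the space to which it is assigned, and that space must be one-dimensional. Only one of the two spaces can be so, and the corresponding factor has exactly $g$ zeros.

Let $\ve=1$. No point of $Z_0$ is a common zero of either space, so all the points are assigned to one factor. A space of dimension at least three contains some $\psi_m$ and $\l\psi_m$, which would give $r\ge2$. So this factor has at most $g+1$ zeros. \qed

\subsection{Proof of Theorem \ref{T1} i).}

Choose $\hat x\in\C^I$ with $\hat x_{2n}=b_n^0+v$ and $\hat x_{2n+1}=0$. Choose its later entries so that $\hat x_{2m+1}\neq0$ for $m>n$ and the following hold.

\smallskip\noindent
(a) The function $A=F_n$ satisfies Lemmas \ref{L42}--\ref{L44} for every $I'$ with $|I'|=k$.

\noindent
(b) No nonzero element of $\C F_{n+1}+\ve\,\C F_n$ vanishes on all of $Z_0$.

\smallskip\noindent
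Almost every choice has these properties. For (a), and for (b) with $\ve=0$, this follows from Lemma \ref{L41} i). For $\ve=1$, property (b) is Zariski open. It holds when $\hat x_{2n+3}=0$ and the other later entries are unperturbed, since the space is then spanned by $\psi_{n+1}$ and $\l\psi_{n+1}$. Put $\hat T=T(\hat x)=(A,vA)$.

\smallskip
\emph{Step 1. Near $\hat T$, the mapping $W$ is injective on the pairs in $\cA\times\cB$ with constant bracket.} Otherwise the normalized differences of pairs with equal $W$ have a limit $(\dot A,\dot B)\ne0$. Put $C=\dot B-v\dot A\in\cB$. In the limit, $\br AC$ is constant and $\phi\sh\dot A=\psi_n\sh C$. The first property and $C\in\cB$ give $C\in\C F_{n+1}+\ve\,\C F_n$. The second shows that $C$ vanishes on $Z_0$. By (b), $C=0$. Then $\dot A=\dot B=0$, a contradiction.

\smallskip
\emph{Step 2. If $z^j\in\C^{I'}$, $|I'|=k$ and $W(z^j)\to W_A$, then there is a symmetry $\theta$ such that $\theta I'=I$ and $T(\theta z^j)\to\hat T$ along a subsequence.} By Lemma \ref{L42}, $\tau(z^j)$ is bounded. Hence so are $S(z^j)S(z^j)\sh$, $S(z^j)$ and $T(z^j)$. Let $T(z^j)\to(A',B')$ along a subsequence. By Lemma \ref{L43}, $\br{A'}{B'}=0$. So $A',B'$ are polynomial multiples of some $f\in\cL$. By \eqref{WS} there is $\chi\in\cL$ with
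$$
W_A=U\chi\sh f,\qquad S(z^j)\to-U\chi f .
$$
By Lemmas \ref{L44} and \ref{L21} iii), either $\chi=c\psi_q^r\phi$ for some $r\in\Z$, or $f=c\psi_l\phi\sh$ for a reflection symmetry. The limit of $S(z^j)$ is $\psi_q^{2r}S_A$ or $\psi_l^2S_A\sh$, respectively. By \eqref{sym}, $S(\theta z^j)\to S_A$ for some symmetry $\theta$. Comparing the orders of $S_A$ with Lemma \ref{L41} ii), we get $\theta I'\supset I$, and so $\theta I'=I$. Since $T\mapsto(W,S)$ is linear and injective, $T(\theta z^j)\to\hat T$.

\smallskip
\emph{Step 3.} For $|I'|=k$ let $Y_{I'}$ be the set of $x\in\C^I$ for which there is $z\in\C^{I'}$ such that
$$
\tau(x)\tau(z)\neq0,\qquad W(x)=W(z),\qquad x\ne\theta z\ \text{ for every symmetry $\theta$ with }\theta I'=I .
$$
There are at most two such $\theta$, so $Y_{I'}$ is constructible by Chevalley's theorem. Suppose that it is not contained in a proper algebraic subset. Then it is dense, and there are $x^j\in Y_{I'}$ with $x^j\to\hat x$. Let $z^j$ be the corresponding points. By Steps 2 and 1, $T(\theta z^j)=T(x^j)$ for some $j$ and some $\theta$ with $\theta I'=I$. By Lemma \ref{L41} i), $\theta z^j=x^j$, a contradiction.

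Finally, let $V'\in\cV$ have the same states as $V\in\cV_I$. By Lemma \ref{L41} ii), $V'\in\cV_{I'}$ with $|I'|=k$. After a translation, $I'$ is one of $2q$ intervals. Take for $\Phi_I$ a nonzero polynomial which vanishes on the $2q$ sets $Y_{I'}$. \qed

\subsection{Proof of Theorem \ref{T1} ii).}

{\bf The case $g=0$.} By (P2), $H^0$ is the only periodic operator with spectrum $\sigma$. The proof of Theorem \ref{T4} gives, for every large $t$, a perturbation with $w=\sqrt t\,W$. These perturbations are pairwise inequivalent.

\smallskip
For the other two cases we note that $\deg\br AB\le k-3$ on $\cA\times\cB$. By \eqref{WS}, the pairs with $W=0$ have the form
\begin{equation}\label{ker}
(A,B)=(u\psi_n\sh,\ a_n^0u\psi_{n+1}\sh),\quad u\in\cM,\qquad\text{and then}\quad\br AB=-uu\sh .
\end{equation}

\noindent{\bf The case $g=1$.} The real functions $W\in\cO$ with $W/y\to1$ at $\infty_1$ and $W=O(\l^{k-1})$ at $\infty_2$ form an affine space $\mathcal W_k$ of dimension $k$.

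First let $|I|=3$. Then $T$ is a diffeomorphism of $\R^I$ onto a real affine hyperplane. If a nonzero pair \eqref{ker} lies in $\cA\times\cB$, then $u$ has no zeros. So $u=c\psi_l$, and comparing indices gives $l=m_1+1$. The numbers $l$ of the reflection symmetries fill at most one residue class modulo $q$, and $q\ge2$. So we can choose $m_1$ such that $T\mapsto W$ is injective both for $I$ and for $I'=I+q$. Then $W$ is a local diffeomorphism into $\mathcal W_3$ near $x^0$ for both intervals. Choose $x\in\R^I$ and $z\in\R^{I'}$ near $x^0$, with $W(x)=W(z)$ and with both first entries perturbed.

Now extend $I$ and $I'$ to the right, one index at a time, up to length $k\geq 4$. By \eqref{top}, at each step $W$ remains a local diffeomorphism at $x$ and at $z$. So every point of $\cV_I$ near $x$ has the same states as a point of $\cV_{I'}$ near $z$. These two points are inequivalent. A translation shifts the indices by a multiple of $2q$. A reflection would match the last deviation from $x^0$ of one point, which is small, with the first deviation of the other, which is not.

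\smallskip\noindent
{\bf The case $|I|=4$.} Apply Lemma \ref{L33} to one point over an unbounded gap. We get a periodic background and a real function $u=\Theta/U\in\cM$ with exactly one zero. Let $u$ have order $\l^{-r}$ at $\infty_1$, and put $I=[r-1,r+2]$. By Lemma \ref{L21} ii), $u\psi_j\sh\in\cL_{r-j,r-j+1}$. So the pair $T_0$ given by \eqref{ker} lies in $\cA\times\cB$, and its first component does not contain $\psi_n$.

Let $Q(T)$ be the coefficient of $\l$ in $\br AB$. This is a quadratic form of rank $4$, and $Q(T_0)\ne0$. The real pairs with $Q=0$ and $A\in\psi_n+\cL_{n+1,\mu}$ form a four-dimensional manifold $X$, because $Q=0$ can be solved for the coefficient of $\psi_{n+2}$ in $B$. No open part of $X$ lies in a linear hyperplane. By Lemma \ref{L41} i) and invariance of domain, $T$ maps a neighbourhood of $x^0$ homeomorphically onto an open subset of $X$.

Write $Q(\cdot,\cdot)$ for the bilinear form of $Q$. The reflection
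$$
T\mapsto T-2\,\frac{Q(T,T_0)}{Q(T_0)}\,T_0
$$
preserves $X$ and $W$. It fixes $T(x^0)=(\psi_n,a_n^0\psi_{n+1})$, since $\br{\psi_n}{u\psi_{n+1}\sh}+\br{u\psi_n\sh}{\psi_{n+1}}=0$. So it induces an involution $x\mapsto z$ near $x^0$ with $W(z)=W(x)$, and $z\ne x$ on a dense open set. If $x\in\cV_I$, then $z\in\cV_I$ by \eqref{top}. The ends of $I$ have different parity, so only the trivial symmetry maps $I$ to itself. Hence $x$ and $z$ are inequivalent whenever they differ. \qed

\end{document}
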